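# The degree of the covering in the commutative Gelfand–Kirillov theorem

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Kostant and Wallach found phase space coordinates on a covering of degree $1!\,2!\cdots n!$ of an open set of $\mathfrak{gl}(n)$. We ask, for any complex reductive Lie algebra $\mathfrak g$, how small such a covering can be. We prove that its degree is always divisible by the greatest common divisor $\iota(\mathfrak g)$ of the Schubert coefficients of a Hessenberg variety, and we compute $\iota(\mathfrak g)$ in all types. Explicit coverings show that $\iota(\mathfrak g)$ is exactly the greatest common divisor of the possible degrees, except perhaps in type $D_\ell$ with $\ell\ge 6$ not a power of $2$. The least degree is $2^{\ell-1}$ for $C_\ell$, and it is $6$, $48$ and $17280$ for $G_2$, $F_4$ and $E_8$. In every type, a covering of degree prime to $p$ exists if and only if $p$ is a good prime. The lower bound comes from the fact that a rational moment map from phase space to a regular semisimple orbit is rationally conjugate to a Hessenberg element.

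## 0. Introduction

0.1. Let $\mathfrak g$ be a complex reductive Lie algebra, identified with its dual, and let $F(\mathfrak g)$ be its field of rational functions. The Lie–Poisson bracket extends uniquely to any finite extension $E$ of $F(\mathfrak g)$. Call $E$ a *Darboux extension* if
$$E=K(p_1,\dots,p_r,q_1,\dots,q_r),\qquad \{p_i,q_j\}=\delta_{ij},\quad \{p_i,p_j\}=\{q_i,q_j\}=0,\tag{0.1}$$
where $K\supset\mathbb C$ is Poisson central and the $p_i,q_j$ are algebraically independent over $K$.

The main theorem of Kostant and Wallach ([KW], Theorems 0.16 and 5.24) gives an explicit Darboux extension of $F(\mathfrak{gl}(n))$ of degree $1!\,2!\cdots n!$. It is obtained by adjoining the Gelfand–Zeitlin eigenvalues.

0.2. Earlier work concerns two particular degrees. The construction of Gelfand and Kirillov [GK2] gives a Darboux extension of degree $|W|$ for every $\mathfrak g$, where $W$ is the Weyl group. Degree $1$ occurs in type $A$ (see [GK1] and [Ga], §5). It is excluded outside types $A$, $C$, $G_2$ by the non-rationality theorem of [CKPR], which Premet [P] also used for enveloping algebras. Recently Gavrish [Ga] proved that degree $1$ occurs only when all simple factors have type $A$. Here we treat all finite extensions. They need not be Galois, and they need not arise from extending the centre.

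Let $(\ell!)_2$ be the largest power of $2$ dividing $\ell!$. For simple $\mathfrak g$ define $t(\mathfrak g)$ by the following table. In general take the product over the simple factors.

| $\mathfrak g$ | $A_\ell$ | $B_\ell$ | $C_\ell$ | $D_\ell$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| $t(\mathfrak g)$ | $1$ | $(\ell!)_2$ | $2^{\ell-1}$ | $\frac12(\ell!)_2$ | $6$ | $48$ | $36$ | $144$ | $17280$ |

**Theorem 0.1.** *Let $\mathfrak g$ be a complex reductive Lie algebra.*

*(1) The degree of every Darboux extension of $F(\mathfrak g)$ is divisible by $t(\mathfrak g)$.*

*(2) The greatest common divisor of these degrees equals $t(\mathfrak g)$, provided no simple factor has type $D_\ell$ with $\ell\ge6$ not a power of $2$.*

*(3) The least degree equals $t(\mathfrak g)$ if every simple factor has type $A_\ell$, $C_\ell$, $B_3$, $G_2$, $F_4$, $E_8$, or type $B_\ell$ or $D_\ell$ with $\ell$ a power of $2$.*

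*(4) For all $\ell$, degree $2^{\ell-1}$ occurs in type $B_\ell$ and degree $2^{\ell-2}$ occurs in type $D_\ell$. These degrees are at most $\frac{\ell+1}2\,t(\mathfrak g)$.*

*In (2), (3) and (4) it suffices to use extensions whose centre $K$ is a rational function field over $\mathbb C$.*

The prime divisors of $t(\mathfrak g)$ are exactly the bad primes of $\mathfrak g$. Hence the following holds in every type.

**Corollary 0.2.** *$F(\mathfrak g)$ has a Darboux extension of degree prime to $p$ if and only if $p$ is good for $\mathfrak g$.*

0.3. In [KW] the Hessenberg matrices are a device for constructing coordinates. Our main observation is that they cannot be avoided. Let $G$ be the adjoint group, and let $f+\mathfrak b$ be the space of Hessenberg elements (see §1.1). Write $x_a=(x,a)$ for $a\in\mathfrak g$.

**Theorem 0.3.** *Let $\mathfrak g$ be semisimple and let $E$ be any Poisson field of the form (0.1), with $r\ge1$. Let $x\in\mathfrak g(E)$ be regular semisimple and satisfy $\{x_a,x_b\}=x_{[a,b]}$ for all $a,b\in\mathfrak g$. Assume that the values at $x$ of the invariant polynomials lie in $K$. Then $x$ is $G(E)$-conjugate to an element of $f+\mathfrak b(K)$.*

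This is proved in §2. By §1 it forces the degree of a Darboux extension to be divisible by an intersection number $\iota(\mathfrak g)$, which is computed in §3. In §4 the Lagrangian property of $f+\mathfrak b$ is used to construct Darboux extensions from Schubert cells. In §5 we give a further construction for $\mathfrak{so}(10)$, which also settles (2) for $E_6$ and $E_7$.

0.4. Two questions remain open. We do not determine the greatest common divisor for the types $D_\ell$ excluded in (2). Outside (3) we only bound the least degree; for example, it is $36$ or $72$ for $E_6$.

## 1. Hessenberg elements and the integer $\iota(\mathfrak g)$

1.1. Unless stated otherwise, $\mathfrak g$ is semisimple of rank $\ell$, with Killing form $(\ ,\ )$. Fix $\mathfrak g=\mathfrak n_-+\mathfrak h+\mathfrak n$ and $\mathfrak b=\mathfrak h+\mathfrak n$. Let $N_-,T,N,B$ be the corresponding subgroups of $G$, and put $B_-=TN_-$. Let $\alpha_i$, $\omega_i$, $s_i$ be the simple roots, fundamental weights and simple reflections. Let $e_i,h_i,f_i$ be Chevalley generators, and put $f=\sum f_i$. The adjoint quotient is $\chi:\mathfrak g\to\mathfrak c\cong\mathbb C^\ell$.

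By Theorems 1.1 and 1.2 of [Ko], there is an affine subspace $\mathfrak s\subset f+\mathfrak b$ for which
$$\chi:\mathfrak s\to\mathfrak c\qquad\text{and}\qquad \mathrm{Ad}:N\times\mathfrak s\to f+\mathfrak b\tag{1.1}$$
are isomorphisms.

A regular semisimple orbit $O$ has the symplectic form $\Omega_x([a,x],[b,x])=(x,[a,b])$. The next lemma is standard. Its assertion about $f+\mathfrak b$ is the one used in Theorem 5.20 of [KW].

**Lemma 1.1.** *Let $g$ and $y$ be maps from a manifold to $G$ and $O$, and put $x=\mathrm{Ad}(g)y$. Then*
$$x^*\Omega=y^*\Omega-d(y,g^{-1}dg).\tag{1.2}$$
*Moreover $\Omega$ vanishes on $O\cap(f+\mathfrak b)$, and on $\mu+\mathfrak n_-$ for $\mu\in O\cap\mathfrak h$.*

**Proof.** Suppose that on two tangent vectors $g^{-1}dg$ takes the values $u,u'$ and $dy$ takes the values $[a,y],[a',y]$. The left side of (1.2) is then $(y,[a+u,a'+u'])$. Expanding and using the Maurer–Cartan equation gives the right side.

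The set $O\cap(f+\mathfrak b)$ is an $N$-orbit by (1.1), and it is orthogonal to $[\mathfrak n,\mathfrak n]$. The set $\mu+\mathfrak n_-$ is an $N_-$-orbit orthogonal to $\mathfrak n_-$. QED

If $\pi:Z\to\mathfrak g$ is dominant and generically finite, it is a local isomorphism at general points. The bracket on $\mathbb C(Z)$ is therefore the one defined by $\pi^*\Omega$ on the level sets of $\chi\circ\pi$. This is how (0.1) will be verified in §§4 and 5.

1.2. Put $H=\mathfrak b+\sum\mathbb Cf_i$, and let
$$\mathcal H=\{(gB,x)\in G/B\times\mathfrak g\mid \mathrm{Ad}(g^{-1})x\in H\}.$$
This is a vector bundle over $G/B$. Its fibre $X\subset G/B$ over a regular semisimple $x$ is smooth of dimension $\ell$, and is the closure of a generic torus orbit [DPS].

Let $\sigma_w\in H^*(G/B,\mathbb Z)$ be the class of the closure of $B_-wB/B$. For $w$ of length $\ell$ put $a_w=\int_X\sigma_w$, and define
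$$\iota(\mathfrak g)=\gcd\{a_w\mid w\text{ has length }\ell\}.\tag{1.3}$$
For reductive $\mathfrak g$ put $\iota(\mathfrak g)=\iota([\mathfrak g,\mathfrak g])$. By the Künneth formula, $\iota$ is multiplicative over the simple factors. The next argument follows Grothendieck's treatment of the torsion index [Gr].

**Proposition 1.2.** *Let $\mathfrak g$ be reductive with centre $\mathfrak z$, and let $E$ be a finite extension of $F(\mathfrak g)$. Let $x$ be the component in $[\mathfrak g,\mathfrak g]$ of the generic point of $\mathfrak g$. If $x$ is $G(E)$-conjugate to an element of $f+\mathfrak b(E)$, then $\iota(\mathfrak g)$ divides $[E:F(\mathfrak g)]$.*

**Proof.** The generic fibre of $\mathcal H\times\mathfrak z\to\mathfrak g$ has an $E$-point. It therefore has a closed point of degree dividing $[E:F(\mathfrak g)]$. The closure of this point has codimension $\ell$ in a vector bundle over $G/B$, so it is rationally equivalent to the pull-back of an integral combination of the $\sigma_w$. Restrict to the generic fibre and take degrees. QED

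## 2. The Hessenberg form of a moment map on phase space

2.1. Let $L\supset\mathbb C$ be a field, let $\lambda\in\mathfrak h(L)$ be regular, and let $O$ be its orbit. For each $\mu\in W\lambda$ the map
$$N\times(\mu+\mathfrak n_-)\to O,\qquad (n,y)\mapsto x=\mathrm{Ad}(n)y\tag{2.1}$$
is an open embedding. Let $c_j^\mu$ be the coefficient of $f_j$ in $y$. Where these coefficients are nonzero, define $\varepsilon_\mu\in T$ by $\mathrm{Ad}(\varepsilon_\mu)f_j=c_j^\mu f_j$. This is possible because $G$ is adjoint. Write $y=\mathrm{Ad}(u)\mu$ with $u\in N_-$, and put
$$\gamma_\mu=n\,u\,\varepsilon_\mu .$$
Then $\gamma_\mu$ is a rational map from $O$ to $G$ with $\mathrm{Ad}(\gamma_\mu(x))\mu=x$.

Formula (2.2) below is the commutative version of conjugation by a complex power of a root vector.

**Lemma 2.1.** *Let $\mu'=s_i\mu$, and let $D$ be the derivation $(c_i^\mu)^{-1}\{c_i^\mu,\cdot\,\}$ of $L(O)$. There exist $\rho\in L$ and $m\in G(L)$, depending only on $\mu$ and $i$, such that*
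$$c_j^{\mu'}=\sum_{k\ge0}\frac{\rho^k}{k!}\,D^kc_j^\mu\qquad\text{for all }j,\tag{2.2}$$
*the sum being finite, and*
$$\gamma_{\mu'}=\gamma_\mu\,m\,\varepsilon_\mu^{-1}\varepsilon_{\mu'}.\tag{2.3}$$

**Proof.** Use primes for the data attached to $\mu'$. Put $\tau=-\alpha_i(\mu)/c_i$. A calculation in $\mathfrak{sl}(2)$ shows that $\mathrm{Ad}(\exp\tau e_i)y\in\mu'+\mathfrak n_-$, and that its coefficient of $f_i$ is still $c_i$. Thus
$$y'=\mathrm{Ad}(\exp\tau e_i)y,\qquad n'=n\exp(-\tau e_i),\qquad c_i'=c_i .$$

By Lemma 1.1, $\Omega=-d(y,n^{-1}dn)$ in the chart (2.1). Hence the chart is $T^*N$, and the functions $y_a=(y,a)$, $a\in\mathfrak n$, are the symbols of the left invariant vector fields. In particular $\{y_a,y_b\}=\pm y_{[a,b]}$ with a fixed sign. For $j\ne i$ one has
$$(y',e_j)=\sum_k\frac{(-\tau)^k}{k!}\,y_{(\mathrm{ad}\,e_i)^ke_j}.$$
Since $y_{e_j}=(f_j,e_j)c_j$, this is (2.2) with $\rho=\pm(f_i,e_i)\alpha_i(\mu)$. For $j=i$, (2.2) holds because $Dc_i=0$.

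Now put $\tilde u=\varepsilon^{-1}u\varepsilon$ and $\tilde u'=\varepsilon^{-1}u'\varepsilon$. Then (2.3) holds with
$$m=\tilde u^{-1}\exp(\alpha_i(\mu)e_i)\,\tilde u'.$$
This element lies in the minimal parabolic subgroup of type $i$ containing $B_-$. It carries $\mu'$ to $\mu$, so it represents $s_i$ and equals its own projection to the Levi factor. The projections of $\tilde u$ and $\tilde u'$ are $\exp(f_i/\alpha_i(\mu))$ and $\exp(-f_i/\alpha_i(\mu))$. Hence $m$ depends only on $\mu$ and $i$. QED

2.2. Assume the hypotheses of Theorem 0.3. Choose a finite Galois extension $L/K$ and $\lambda\in\mathfrak h(L)$ with $\chi(\lambda)=\chi(x)$.

We put $x$ in general position by a generic translation, a device familiar from the theory of invariant valuations [LV]. Let $\tilde E=L(G)(p,q)$, with the function field $L(G)$ Poisson central. Let $g_0\in G(\tilde E)$ be the generic point of $G$, and put
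$$x'=\mathrm{Ad}(g_0^{-1})x.$$
Then $\{x'_a,x'_b\}=x'_{[a,b]}$, and $x'$ is a generic point of $O$ over $L$. So the subfield $A\subset\tilde E$ generated by $L$ and the $x'_a$ is isomorphic to $L(O)$ as a Poisson field.

An irreducible polynomial $z\in L[p,q]$ remains irreducible over $L(G)$. Let $v_z$ be the corresponding valuation of $\tilde E$. Let $v_\infty$ be minus the total degree in $p,q$. On $\tilde E$ the bracket can lower $v_z$ by one. The key point is that this does not happen on $A$.

**Proposition 2.2.** *For all nonzero $\varphi,\psi\in A$ and all $z$ one has*
$$v_z(\{\varphi,\psi\})\ge v_z(\varphi\psi),\qquad v_\infty(\{\varphi,\psi\})>v_\infty(\varphi\psi).\tag{2.4}$$

**Proof.** The second inequality holds because the bracket lowers the degree by at least $2$.

Write $v=v_z$. Its valuation ring is closed under the bracket. Let $\theta(\varphi)$ be the residue class of $\{z,\varphi\}/\varphi$. Writing $\varphi$ and $\psi$ as units times powers of $z$, one finds that $z\{\varphi,\psi\}/\varphi\psi$ lies in the valuation ring and has residue class
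$$\beta(\varphi,\psi)=v(\varphi)\theta(\psi)-v(\psi)\theta(\varphi).\tag{2.5}$$
We must show that $\beta$ vanishes on $A^\times\times A^\times$.

Suppose first that $x$ has no pole along $z$. Its reduction is a point of $O$, since $\chi(x)$ is constant. The reduction of $x'$ is a generic translate of that point, and hence is generic in $O$ over $L$. Thus $v$ is trivial on $A$, and $\beta=0$.

Otherwise $v(x'_a)<0$ for some $a\in\mathfrak g$. The left invariant vector field on $G$ defined by $a$ gives an $L(p,q)$-linear derivation $\partial_a$ of $\tilde E$. It preserves the valuation ring and kills $z$, so it does not lower $v$. Both $\partial_a$ and $\{x'_a,\cdot\,\}$ send $x'_b$ to $x'_{[a,b]}$, so they agree on $A$. Therefore $\beta(x'_a,\varphi)=0$ for all $\varphi\in A^\times$. By (2.5),
$$\theta(\varphi)=v(\varphi)\,\theta(x'_a)/v(x'_a).$$
So $\theta$ is proportional to $v$ on $A^\times$, and again $\beta=0$. QED

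**Corollary 2.3.** *For $\mu,\mu'\in W\lambda$, the ratio $c_j^{\mu'}(x')/c_j^\mu(x')$ is a unit for every $v_z$, and is congruent to $1$ for $v_\infty$.*

**Proof.** We may assume $\mu'=s_i\mu$. By (2.4), $D$ does not lower $v_z$ and strictly raises $v_\infty$. Apply (2.2), and then interchange $\mu$ and $\mu'$. QED

2.3. **Proof of Theorem 0.3.** By (1.1) choose $s\in f+\mathfrak b(K)$ with $\chi(s)=\chi(x)$. Its centralizer $T_s$ is a torus over $K$ which splits over $L$. Also by (1.1), $s$ is $N(L)$-conjugate to $f+\mu$ for every $\mu\in W\lambda$. Hence $s$ lies in every chart (2.1), and $\varepsilon_\mu(s)=1$. Put
$$g_\mu=g_0\,\gamma_\mu(x')\,\gamma_\mu(s)^{-1}\in G(\tilde E).$$
Then $\mathrm{Ad}(g_\mu)s=x$. The group $\mathrm{Gal}(L/K)$ acts on $\tilde E$ through $L$, and $\sigma(g_\mu)=g_{\sigma\mu}$. For $\mu'=s_i\mu$, (2.3) gives
$$g_\mu^{-1}g_{\mu'}=\gamma_{\mu'}(s)\,\varepsilon_\mu(x')^{-1}\varepsilon_{\mu'}(x')\,\gamma_{\mu'}(s)^{-1}.$$
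Corollary 2.3 therefore yields, for all $\mu,\mu'$ and every character $\xi$ of $T_s$,
$$v_z\big(\xi(g_\mu^{-1}g_{\mu'})\big)=0\ \text{ for all }z,\qquad v_\infty\big(\xi(g_\mu^{-1}g_{\mu'})-1\big)>0.\tag{2.6}$$

By Hilbert's Theorem 90 there is $g\in G(L(p,q))$ with $\mathrm{Ad}(g)s=x$. Put $\tau_\mu=g^{-1}g_\mu\in T_s(\tilde E)$. For each $z$ define a cocharacter $\nu_z$ of $T_s$ by $\langle\xi,\nu_z\rangle=v_z(\xi(\tau_\mu))$. It is independent of $\mu$ by (2.6), and it vanishes for all but finitely many $z$ up to scalars.

Call $g$ *balanced* if all $\nu_z$ vanish. Replacing $g$ by $g\prod_z\nu_z(z)$ makes it balanced. Two balanced elements differ by an element of $T_s(L)$, because a rational function on affine space without zeros or poles is constant. Galois conjugates of a balanced element are balanced. So for balanced $g$,
$$\sigma(g)=g\,k_\sigma,\qquad \sigma(\tau_\mu)=k_\sigma^{-1}\tau_{\sigma\mu},\qquad k_\sigma\in T_s(L).\tag{2.7}$$

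Send $\varphi\in\tilde E^\times$ to the residue class of $\varphi/p_1^{\deg\varphi}$ for $v_\infty$. This homomorphism commutes with the Galois group and is the identity on $L^\times$. Applied to all the $\xi(\tau_\mu)$, it defines a rational map
$$\bar\tau:(G\times\mathbb P^{2r-1})_L\dashrightarrow T_s .$$
By (2.6), $\bar\tau$ does not depend on $\mu$. Hence $\sigma(\bar\tau)=k_\sigma^{-1}\bar\tau$ by (2.7).

The complex points of $G\times\mathbb P^{2r-1}$ are Zariski dense and Galois invariant. Evaluating $\bar\tau$ at a suitable one gives $\tau_0\in T_s(L)$ with $\sigma(\tau_0)=k_\sigma^{-1}\tau_0$. Then $g\tau_0$ is Galois invariant. It therefore lies in $G(E)$, and it carries $s$ to $x$. QED

**Corollary 2.4.** *For reductive $\mathfrak g$, the degree of any Darboux extension $E$ of $F(\mathfrak g)$ is divisible by $\iota(\mathfrak g)$.*

**Proof.** A derivation which vanishes on $F(\mathfrak g)$ vanishes on $E$. So the invariant polynomials are central in $E$, and hence lie in $K$. Apply Theorem 0.3 to the element $x$ of Proposition 1.2. QED

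## 3. The computation of $\iota(\mathfrak g)$

3.1. In this section we prove the following. Equality in the other types will follow in §5.3.

**Theorem 3.1.** *$t(\mathfrak g)$ divides $\iota(\mathfrak g)$. In type $D_\ell$ they are equal.*

Identify $H^2(G/B,\mathbb Z)$ with the weight lattice, so that $\omega_i=\sigma_{s_i}$. Let $C$ be the Cartan matrix and put $M=|W|/\det C$. We use Klyachko's theorem ([Kl]; see also [NT], §8). It says that in $H^*(X,\mathbb Q)$, for $w$ of length $k$,
$$\omega_i\alpha_i=0,\qquad \int_X\omega_1\cdots\omega_\ell=M,\qquad \sigma_w=\frac1{k!}\sum\omega_{i_1}\cdots\omega_{i_k}.\tag{3.1}$$
The sum is over the reduced words of $w$.

We number the nodes as in Bourbaki. Write $[i_1\dots i_k]$ for $\sigma_w$ when $w=s_{i_1}\cdots s_{i_k}$. Every element written in this way below has exactly one reduced word.

Let $R$ be the quotient of $H^*(G/B,\mathbb Z)$ by the ideal generated by the roots, graded by complex codimension. It is the Chow ring of $G$ [Gr]. We prove Theorem 3.1 by induction on the rank, and we may assume $\mathfrak g$ simple.

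**Lemma 3.2.** *Assume Theorem 3.1 in smaller rank, and let $p$ be a prime. Suppose that $R^\ell\otimes\mathbb F_p$ is spanned by the images of classes whose integrals over $X$ are divisible by the $p$-part of $t(\mathfrak g)$. Then so is $\iota(\mathfrak g)$.*

**Proof.** By Nakayama's lemma, these classes and the multiples of the $\alpha_i$ span $H^{2\ell}(G/B,\mathbb Z_{(p)})$. So it suffices to show that $t(\mathfrak g)$ divides $\int_X\alpha_i\varphi$ for every integral class $\varphi$.

The coefficient of $f_i$ is a section of a line bundle on $\mathcal H$ of class $\pm\alpha_i$. Its zero scheme is a subbundle, whose fibre over a general $x$ is smooth. Let $\mathfrak l$ be the Levi subalgebra obtained by deleting the node $i$. That fibre is a disjoint union of copies of the variety $X$ for $\mathfrak l$, one for each of the $[W:W_{\mathfrak l}]$ parabolic subalgebras of this type containing $x$. Hence $\int_X\alpha_i\varphi$ is divisible by $[W:W_{\mathfrak l}]\,\iota(\mathfrak l)$.

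Put $m(\mathfrak g)=|W|/t(\mathfrak g)$. It remains to see that $m(\mathfrak l)$ divides $m(\mathfrak g)$. In the classical types this follows from
$$m(A_k)=(k+1)!,\qquad m(C_k)=2\cdot k!,\qquad m(B_k)=m(D_k)=2^k\,k!/(k!)_2 .$$
In the exceptional types the values are as follows.

| $\mathfrak g$ | $m(\mathfrak g)$ | $m(\mathfrak l)$ for $i=1,\dots,\ell$ |
|---|---|---|
| $G_2$ | 2 | 2, 2 |
| $F_4$ | 24 | 12, 12, 12, 24 |
| $E_6$ | 1440 | 480, 720, 240, 72, 240, 480 |
| $E_7$ | 20160 | 2880, 5040, 1440, 288, 720, 960, 1440 |
| $E_8$ | 40320 | 40320, 40320, 10080, 1440, 2880, 2880, 2880, 20160 |

QED

3.2. Let $\mathfrak g$ be classical, and let $x_1,\dots,x_\ell$ be the usual coordinate weights. There is nothing to prove in type $A$. In type $C$ the $x_i$ generate $H^*(G/B,\mathbb Z)$. In types $B$ and $D$ this ring is generated by the $x_i$ and the special Schubert classes $\eta_k$ of the Grassmannian of maximal isotropic subspaces. Only $p=2$ is relevant.

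*Type $C_\ell$.* Here $R^\ell$ is spanned by $x_1^\ell$. By (3.1), $x_1=\dots=x_j$ on multiples of $\omega_1\cdots\omega_{j-1}$. So $\omega_1\cdots\omega_\ell=\ell!\,x_1^\ell$ on $X$, and $\int_Xx_1^\ell=2^{\ell-1}$.

*Type $B_\ell$.* The $x_i$ are roots, so $R$ is generated by the classes $\eta_k=[\ell-k+1,\dots,\ell]$. On multiples of $\omega_{j+1}\cdots\omega_\ell$ one has $x_{j+1}=\dots=x_\ell=0$, and hence $\omega_j=2\omega_\ell$. Therefore, on $X$,
$$\eta_k=\frac{2^{k-1}}{k!}\,\omega_\ell^k,\qquad \int_X\eta_\ell=2^{\ell-1},\qquad\int_X\omega_\ell^\ell=\ell!.\tag{3.2}$$
The number $2^{k-1}/k!$ is a $2$-adic integer. So the integral of every monomial in the $\eta_k$ is divisible by $(\ell!)_2$.

*Type $D_\ell$.* Put $\omega=\omega_\ell$ and $u=x_\ell$, so that $\omega_{\ell-1}=\omega-u$. The ring $R$ is generated by $u$, by $\eta_1=\omega$, and by $\eta_k=[\ell-k,\dots,\ell-2,\ell]$ for $2\le k<\ell$.

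On multiples of $\eta_{k-1}$ one has $x_{\ell-k+1}=\dots=x_{\ell-1}=-u$, and hence $x_1+\dots+x_{\ell-k}=2\omega+(k-2)u$. It follows that the binary form
$$\Phi_k(\omega,u)=\frac{\omega}{k!}\prod_{j=0}^{k-2}(2\omega+ju)$$
equals $\eta_k$ on $X$ for $k<\ell$, and vanishes on $X$ for $k=\ell$. Its values at $(1,0)$, $(1,1)$, $(0,1)$ are $2^{k-1}/k!$, $1$, $0$.

Since $\alpha_\ell-\alpha_{\ell-1}=2u$, (3.1) gives $\omega(\omega-u)u=0$. So there are constants $c_1,c_2,c_3$ such that, for every binary form $\Phi$ of degree $\ell$,
$$\int_X\Phi=c_1\Phi(1,0)+c_2\Phi(1,1)+c_3\Phi(0,1).$$
Taking $\Phi=(\omega-u)\Phi_{\ell-1}$, whose integral is $M/(\ell-1)!$, gives $c_1=\ell!/2$. Taking $\Phi=\Phi_\ell$ gives $c_2=-2^{\ell-2}$. The diagram symmetry gives $\int_X\omega^\ell=\int_X(\omega-u)^\ell$, so $c_3=\pm c_2$.

Thus the integral of every monomial in $u$ and the $\eta_k$ is divisible by $\frac12(\ell!)_2$. Conversely, $c_1$ and $c_2$ are the integrals of $\omega^{\ell-1}(\omega-u)$ and $\omega^{\ell-1}u$. Hence $\iota(D_\ell)=t(D_\ell)$.

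3.3. Let $\mathfrak g$ be exceptional. By Kac ([Ka]; see also [AG], Table 9), the degrees of the minimal generators of $R\otimes\mathbb F_p$ are as follows.

| | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $p=2$ | 3 | 3 | 3 | 1, 3, 5, 9 | 3, 5, 9, 15 |
| $p=3$ | none | 4 | 1, 4 | 4 | 4, 10 |
| $p=5$ | none | none | none | none | 6 |

For $p=2$ and $\mathfrak g\ne E_8$ the generators have square zero. So $R^\ell\otimes\mathbb F_p=0$ except in four cases.

We use two remarks. First, suppose a parabolic subgroup $P$ has classical Levi factor. Then by the Leray–Hirsch theorem, $H^*(G/B,\mathbb F_3)$ is generated by $H^2$ and $H^*(G/P)$. Second, put $\omega_I=\prod_{i\in I}\omega_i$. On multiples of $\omega_I$, the equations $\alpha_i=0$, $i\in I$, express the $\omega_i$ with $i\in I$ in terms of the remaining $\omega_j$.

*$F_4$, $p=3$.* The Schubert classes of codimension $4$ on $G/P_1$ are $[4321]$ and $[2321]$. For $I=\{1,2,3\}$ one has $\omega_2=2\omega_4$. So the two integrals are $M/24=48$ and $96$.

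*$E_6$, $p=3$.* The Schubert classes of codimension $4$ on $G/P_1$ are $[2431]$ and $[5431]$, and their sum is $\omega_1^4$. So either one is a generator of degree $4$, and by symmetry so is $[3456]$. Either $\omega_1$ or $\omega_6$ is a generator of degree $1$. For $I=\{1,3,4,5,6\}$ one has $\omega_6=\frac12\omega_2$ and $\omega_4=\frac32\omega_2$. Since $\omega_1^3=[431]$, $\omega_6^3=[456]$ and $M=17280$,
$$\int_X[5431]\,\omega_6^2=\frac M{48}=360,\qquad \int_X\omega_1^3\omega_6^3=\frac1{36}\int_X\omega_I\omega_4=720.$$
Both are divisible by $9$.

*$E_8$, $p=3$.* Here $M=2^{14}\,3^5\,5^2\,7$. Restriction to the flag variety of the Levi factor $E_6$ shows that $[2431]$ and $[3456]$ are nonzero in $R^4\otimes\mathbb F_3$. So their product spans $R^8\otimes\mathbb F_3$. For $I=\{1,\dots,6\}$ one has $\omega_3=\frac43\omega_7$ and $\omega_4=2\omega_7$. Also $\int_X\omega_I\omega_7^2=\frac32M$. Therefore
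$$\int_X[2431][3456]=\frac1{576}\int_X\omega_I\omega_3\omega_4=\frac M{144},$$
which is divisible by $27$.

*$E_8$, $p=2$.* On the flag variety of the Levi factor $D_7$, the classes $[542]$ and $[76543]$ restrict to special classes $\eta_3$ and $\eta_5$, taken for the two spin nodes. The quotient of the mod $2$ cohomology of this variety by the ideal generated by $H^2$ has minimal generators of degrees $3$ and $5$ [Ka]. It is also generated by the $\eta_k$, and $\eta_1$ and $\eta_2=\eta_1^2$ vanish in it. So $\eta_3$ and $\eta_5$ are nonzero there. Hence $[542][76543]$ spans $R^8\otimes\mathbb F_2$.

For $I=\{2,\dots,7\}$ one has $\omega_4=2\omega_1+\omega_8$ and $\omega_5=\frac32\omega_1+\omega_8$. The integrals of $\omega_I\omega_1^2$, $\omega_I\omega_1\omega_8$, $\omega_I\omega_8^2$ are $M$, $M$, $M/2$. Therefore
$$\int_X[542][76543]=\frac1{720}\int_X\omega_I\omega_4\omega_5=\frac{7M}{720},$$
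which is divisible by $2^7$.

By Lemma 3.2 this proves Theorem 3.1. QED

## 4. Darboux extensions from Levi subalgebras and Schubert cells

4.1. The first construction is the parabolic form of the one in [GK2].

**Proposition 4.1.** *Let $\mathfrak l$ be a Levi subalgebra of $\mathfrak g$. If $F(\mathfrak l)$ has a Darboux extension of degree $k$, then $F(\mathfrak g)$ has one of degree $k\,[W:W_{\mathfrak l}]$ with the same centre.*

**Proof.** Let $\mathfrak l+\mathfrak u$ be a parabolic subalgebra, and let $U_-$ be the opposite unipotent radical. The map
$$\pi:U_-\times(\mathfrak l+\mathfrak u)\to\mathfrak g,\qquad (n,y_0+y_1)\mapsto\mathrm{Ad}(n)(y_0+y_1)$$
has degree $[W:W_{\mathfrak l}]$. For general $y_0$ one has $y_0+y_1=\mathrm{Ad}(u)y_0$ with $u\in\exp\mathfrak u$, and $(y_0,u^{-1}du)=0$.

Let $y_0$ run over an adjoint orbit of $\mathfrak l$. Two applications of (1.2) give $\pi^*\Omega=y_0^*\Omega-d(y_1,n^{-1}dn)$. So the source of $\pi$ is birationally the Poisson product $\mathfrak l\times T^*U_-$. Now replace $F(\mathfrak l)$ by the given extension. QED

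4.2. Let $w$ have length $\ell$, and let $\dot w\in G$ represent it. Put
$$S_w=B_-\cap\dot w^{-1}B_-\dot w,\qquad \mathfrak n_w=\sum_{\alpha>0,\ w\alpha<0}\mathfrak g_\alpha .$$
The group $S_w$ is connected and solvable, and has the same dimension as $\mathfrak n$. The annihilator of its Lie algebra in $\mathfrak b$ is $\mathfrak n_w$. Let
$$Z_w=S_w\times(f+\mathfrak b),\qquad \pi_w(g,y)=\mathrm{Ad}(\dot wg)y.$$
Choose birational coordinates $q_i$ on $S_w$, and define functions $p_i$ on $Z_w$ by
$$(y,g^{-1}dg)=\sum p_i\,dq_i.\tag{4.1}$$

**Theorem 4.2.** *Assume $a_w\ne0$. Then $\pi_w:Z_w\to\mathfrak g$ has degree $a_w$. Assume also that, for every $y\in f+\mathfrak b$ such that $\chi:y+\mathfrak n_w\to\mathfrak c$ is dominant, the nonempty fibres of this map are affine subspaces. Then*
$$\mathbb C(Z_w)=\mathbb C(\mathfrak c)(p,q),$$
*and this is a Darboux extension of $F(\mathfrak g)$.*

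**Proof.** The action of $T$ identifies $T\times(f+\mathfrak b)$ with the open set $H^\circ\subset H$ on which all $f_i$ have nonzero coefficient. So $Z_w$ is the part of $G\times^BH^\circ\subset\mathcal H$ lying over the cell $B_-wB/B$.

By Kleiman's transversality theorem, a general translate of $X$ meets the closure of this cell transversally in $a_w$ points. All of them lie in the cell, and in the dense open part of $X$ defined by $H^\circ$. Hence $\deg\pi_w=a_w$.

By Lemma 1.1 and (4.1), $\pi_w^*\Omega=\sum dq_i\wedge dp_i$ on the level sets of $\chi$. This form is generically nondegenerate. So the $\dim\mathfrak g$ functions $(\chi,p,q)$ are algebraically independent, and they satisfy the relations (0.1) up to the sign of $p$.

A general fibre of $(p,q)$ is a coset $y+\mathfrak n_w$. Hence a general fibre of $(\chi,p,q)$ is both finite and an affine space, so it is a point. Thus $(\chi,p,q)$ is birational. QED

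4.3. We now verify the hypothesis of Theorem 4.2 in the classical types.

**Proposition 4.3.** *The hypothesis on $\chi$ holds when $\sigma_w$ is pulled back from $G/P_1$ in type $A_\ell$, or from $G/P_\ell$ in type $B_\ell$ or $C_\ell$.*

**Proof.** In the defining representation, $y\in f+\mathfrak b$ is an upper Hessenberg matrix. The components of $\chi$ are coefficients of $\det(z-y)$. The nonzero terms of this determinant correspond to decompositions of the index set into intervals. An interval $[i,j]$ contributes a constant times the entry $(z-y)_{ij}$.

The elements of $\mathfrak n_w$ are supported in positions $(i,j)$ with $i\le k\le j$, where $k=1$ in type $A$ and $k=\ell+1$ in types $B$ and $C$. Only one interval of a decomposition contains $k$. So $\chi$ is an affine map on $y+\mathfrak n_w$. QED

**Proposition 4.4.** *In type $D_\ell$ the hypothesis on $\chi$ holds for $w=s_1s_2\cdots s_\ell$.*

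**Proof.** Identify $\mathfrak g$ with $\Lambda^2V$, where $V$ is the defining representation. Let $v_i\in V$ have weight $x_i$, and let $V_0$ be the span of $v_1,\dots,v_{\ell-1}$. Then $\mathfrak n_w=v_{\ell-1}\wedge V_0^\perp$. Put $U=V_0+\mathbb Cfv_{\ell-1}$. This is a hyperplane in $V_0^\perp$.

Let $y\in f+\mathfrak b$ and $P(z)=\det(z-y)$. The vectors $y^jv_1$ span $V_0$ for $j\le\ell-2$, and span $U$ for $j\le\ell-1$. So $(v_1,y^jv_1)=0$ for $j\le2\ell-3$. The function $(v_1,(z-y)^{-1}v_1)$ is odd in $z$, and therefore equals $cz/P(z)$ for a constant $c$. For polynomials $\varphi,\psi$ of degree less than $\ell$, it follows that
$$\big(\varphi(y)v_1,(z-y)^{-1}\psi(y)v_1\big)=cz\,\varphi(-z)\psi(z)/P(z).$$
Thus the bilinear form $(\,\cdot\,,(z-y)^{-1}\,\cdot\,)$ has rank at most one on $U$. Consequently, for $y'\in\Lambda^2U$, the difference $\det(z-y-y')-P(z)$ is linear in $y'$ and divisible by $z$.

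So on each coset of $v_{\ell-1}\wedge U$ in $f+\mathfrak b$, the Pfaffian is constant and $\chi$ is affine. The Pfaffian is also affine on $y+\mathfrak n_w$, since any two elements of $\mathfrak n_w$ have zero wedge product. If $\chi$ is dominant on $y+\mathfrak n_w$, the Pfaffian is not constant there. Its level sets are then exactly the cosets of $v_{\ell-1}\wedge U$, and the fibres of $\chi$ are affine subspaces. QED

**Corollary 4.5.** *There are Darboux extensions with centre $\mathbb C(\mathfrak c)$ of degree $1$ in type $A_\ell$, of degree $2^{\ell-1}$ in types $B_\ell$ and $C_\ell$, of degree $2^{\ell-2}$ in type $D_\ell$, and of degree $2$ in type $B_3$. In type $B_\ell$ the greatest common divisor of the degrees of such extensions divides $(\ell!)_2$.*

**Proof.** Take $w=s_\ell\cdots s_1$ in type $A$, and $w=s_1\cdots s_\ell$ otherwise. There are two reduced words in type $D$ and one in the other types. So (3.1) gives $a_w=2M/\ell!$ and $a_w=M/\ell!$ respectively. In type $B_3$ one also has $\int_X[323]=\frac13\int_X\omega_3^3=2$.

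Finally, in type $B_\ell$ the class $\omega_\ell^\ell$ is an integral combination of Schubert classes of $G/P_\ell$. By (3.2), the greatest common divisor of their $a_w$ divides both $\ell!$ and $2^{\ell-1}$. QED

## 5. The algebra $\mathfrak{so}(10)$ and the proof of the main theorem

5.1. For $D_5$ we use Hessenberg matrices with $2\times2$ blocks, followed by a separation of variables in the manner of Sklyanin [S].

Let $V=\mathbb C^5\otimes\mathbb C^2$, with the antidiagonal symmetric form on each factor. Write the elements of $\mathfrak g=\mathfrak{so}(V)$ as $5\times5$ block matrices. Let $\mathfrak p$ be the block upper triangular subalgebra, and let $N'$ be the unipotent radical of its group. Their dimensions are $27$ and $18$. Let $f'$ have subdiagonal blocks $1,1,-1,-1$ and no other nonzero blocks. Let $\mathfrak m\subset\mathfrak p$ consist of the elements supported in the blocks $(i,j)$ with $i\le3\le j$.

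For $a,b\in V$ and $y\in\mathfrak g$ put $R_{ab}(z)=(a,(z-y)^{-1}b)$, so that $R_{ba}(z)=-R_{ab}(-z)$. The gradient of $R_{ab}(z)$ is a constant multiple of $(z+y)^{-1}a\wedge(z-y)^{-1}b$. The resolvent identity then gives the classical twisted Yangian relation
$$\kappa^{-1}\{R_{ab}(z),R_{cd}(w)\}=\frac{R_{cb}(z)R_{ad}(w)-R_{cb}(w)R_{ad}(z)}{w-z}+\frac{R_{ca}(w)R_{bd}(-z)-R_{ca}(-z)R_{bd}(w)}{w+z},\tag{5.1}$$
where $\kappa\ne0$ is a constant.

Now let $a,b$ be the standard basis of the first block, and let $P(z)=\det(z-y)$. Define $N'$-invariant functions by
$$A(z)=P(z)R_{ab}(z),\qquad B(z)=P(z)R_{aa}(z),\qquad C(z)=P(z)R_{bb}(z).$$

**Lemma 5.1.** *On $f'+\mathfrak p$, after rescaling $b$ if necessary, $A$ is monic of degree $5$, and $B$ and $C$ are odd of degree at most $3$. One has*
$$P(z)=-A(z)A(-z)-B(z)C(z).\tag{5.2}$$
*The nine remaining coefficients of $A,B,C$ are algebraically independent, and they are affine functions on each coset of $\mathfrak m$.*

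**Proof.** Solve $(z-y)\psi=(\varphi,0,0,0,0)$ from the last block row upward. This gives $\varphi=S(z)\psi_5$, where $\det S=P$. The $2\times2$ matrix $S$ is a signed sum, over the decompositions of $\{1,\dots,5\}$ into intervals $[i,j]$, of ordered products of the blocks $(z-y)_{ij}$.

The polynomials $A,B,C$ are entries of $PS^{-1}$, and hence constant multiples of entries of $S$. This gives the degrees, and taking determinants gives (5.2). Only one interval of a decomposition contains $3$, so $S$ is affine on cosets of $\mathfrak m$.

On $f'+\mathfrak m$, the blocks $(3,3),(2,3),(2,4),(1,4),(1,5)$ and their mirror images contribute to the coefficients of $z^4,\dots,z^0$ in $S$. These contributions are arbitrary skew, symmetric, skew, symmetric and skew matrices. This gives $1+3+1+3+1=9$ independent parameters. QED

Write $B(z)=\beta z(z^2-\mu^2)$. Thus $\mu$ is a function on a double covering of an open set of $f'+\mathfrak p$. Let $A_k$ be the coefficient of $z^k$ in $A$, and put $\xi=A(\mu)$.

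**Lemma 5.2.** *The coefficients of $A,B,C$ are rational functions of $\chi,A_4,\beta,\mu,\xi$. There are nonzero constants $\kappa_1,\kappa_2$ such that, on a general level set of $\chi$ in $f'+\mathfrak p$,*
$$\Omega=\kappa_1\,d\mu\wedge\frac{d\xi}\xi+\kappa_2\,dA_4\wedge\frac{d\beta}\beta.\tag{5.3}$$

**Proof.** By (5.2), $A_0$ is a constant multiple of the Pfaffian, and the coefficient of $z^8$ in $P$ determines $A_3$ from $A_4$. Also $A(-\mu)=-P(\mu)/\xi$. The two values $A(\pm\mu)$ now determine $A_1$ and $A_2$, and then (5.2) determines $C$.

The space $f'+\mathfrak p$ is the fibre over a character of the moment map for $N'$, and $N'$ acts freely on it ([GG], Lemma 2.1). So on a general level set of $\chi$, the form $\Omega$ is pulled back from a symplectic quotient of dimension $27-5-18=4$. Brackets of $N'$-invariant functions on that quotient may be computed from (5.1). One obtains $\{B(z),B(w)\}=0$ and
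$$\kappa^{-1}\{B(z),A(w)\}=\frac{B(z)A(w)-B(w)A(z)}{w-z}+\frac{B(z)A(w)+B(w)A(-z)}{w+z}.\tag{5.4}$$
One also finds that $\{A(z),A(w)\}$ has degree at most $2$ in $w$.

Putting $w=\mu$ in (5.4) gives $\{B(z),\xi\}=-2\kappa\beta\mu\xi z$. Taking coefficients of $w^4$ gives $\{B(z),A_4\}=2\kappa B(z)$ and $\{A(z),A_4\}=0$. Hence
$$\{\mu,\xi\}=\kappa\xi,\qquad\{\beta,A_4\}=2\kappa\beta,$$
and the other brackets among these four functions vanish. This proves (5.3). QED

5.2. Let $\mathcal G$ be the $14$-dimensional variety of isotropic $4$-planes $U\subset V$. For $x\in\mathfrak g$ put
$$X'=\{U\in\mathcal G\mid xU\subset U^\perp\}.$$
This is the zero set of a section of $\Lambda^2U^*$, and these sections generate that bundle. So $X'$ is smooth of dimension $8$ for general $x$. For a Schubert cell $Y\subset\mathcal G$ of codimension $8$, let $a_Y$ be the intersection number of $\overline Y$ with $X'$.

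**Proposition 5.3.** *If $a_Y\ne0$, then $F(\mathfrak{so}(10))$ has a Darboux extension of degree $2a_Y$ with centre $\mathbb C(\mathfrak c)$.*

**Proof.** Let $U_0$ be the sum of the first two blocks. Let $\Gamma_0$ be the block lower triangular subgroup of $GL(U_0)\subset SO(V)$.

Consider a general $x$ with $xU_0\subset U_0^\perp$. The kernel of $x:U_0\to U_0^\perp/U_0$ is a plane. A unique unipotent element of the form $\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$ in $\Gamma_0$ moves this plane to the first block. A unique block diagonal element then normalizes the subdiagonal blocks of $x$. So $\Gamma_0\times(f'+\mathfrak p)$ maps birationally onto $\{x\mid xU_0\subset U_0^\perp\}$.

Choose a section $Y\to SO(V)$ of the map $g\mapsto gU_0$, and let $\Gamma$ be the product of its image with $\Gamma_0$. This is a rational variety of dimension $18$. By transversality, as in Theorem 4.2, the map
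$$Z=\Gamma\times(f'+\mathfrak p)\to\mathfrak g,\qquad(g,y)\mapsto\mathrm{Ad}(g)y$$
has degree $a_Y$.

Choose birational coordinates $q_i$ on $\Gamma$, and define $p_i$ by (4.1). By (1.2), the pull-back of $\Omega$ is the sum of (5.3) and $\sum dq_i\wedge dp_i$. This form is nondegenerate, so by Lemma 5.2 the map $(p,q,A,B,C):Z\dashrightarrow\mathbb C^{45}$ is generically finite.

The values of $g^{-1}dg$ include the Lie algebra of $\Gamma_0$, whose annihilator in $\mathfrak p$ is $\mathfrak m$. So a general fibre of $(p,q)$ is an affine subspace of a coset of $\mathfrak m$. By Lemma 5.1, $(p,q,A,B,C)$ is then birational. Hence
$$\mathbb C(Z)(\mu)=\mathbb C(\mathfrak c)(p,q,\mu,\xi,A_4,\beta)$$
is a quadratic extension of $\mathbb C(Z)$. Up to constant factors, $(\mu/\xi,\xi)$ and $(A_4/\beta,\beta)$ are the two remaining canonical pairs. QED

**Proposition 5.4.** *The greatest common divisor of the $a_Y$ divides $2$.*

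**Proof.** Let $U_+$ be the isotropic $5$-plane of a fixed family which contains $U$. Put $h=c_1(U^*)$ and $u=c_1((U_+/U)^*)$. Then $(h+u)/2$ is an integral class, namely the class of a half-spin weight.

Take $x$ diagonal and apply the localization formula, with equivariant parameters $\epsilon_1,\dots,\epsilon_5$. A fixed point of $X'$ is given by an index $j$ and signs $\delta_i$ for $i\ne j$. At this point
$$h=\sum_{i\ne j}\delta_i\epsilon_i,\qquad u=\epsilon_j\prod_{i\ne j}\delta_i,$$
and the Euler class of the tangent space is $\prod_{i\ne j}(\epsilon_j^2-\epsilon_i^2)$.

Reversing all four signs shows that $\int_{X'}h^ku^{8-k}=0$ for odd $k$. For even $k$, sum over the signs using
$$\sum_\delta e^{\tau h}=16\,\mathrm{sech}(\tau\epsilon_j)\prod_{i=1}^5\cosh(\tau\epsilon_i).$$
The sum over $j$ is then a fourth divided difference in the $\epsilon_j^2$. Letting $\epsilon\to0$ gives
$$\int_{X'}h^ku^{8-k}=16\,\mathrm{sech}^{(k)}(0).$$
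These derivatives are $1,-1,5,-61$ for $k=0,2,4,6$. Therefore
$$\int_{X'}u^8=16,\qquad\int_{X'}\Big(\frac{h+u}2\Big)^7u=\frac{1-21+175-427}8=-34.$$
Both numbers are integral combinations of the $a_Y$. QED

5.3. **Proof of Theorem 0.1.** Statement (1) follows from Corollary 2.4 and Theorem 3.1.

Darboux extensions for the simple factors combine to give one for $\mathfrak g$, and their degrees multiply. The centre of $\mathfrak g$ contributes only central variables. So for the other statements we may assume $\mathfrak g$ simple.

Corollary 4.5 and (1) give (2) and (3) in the classical types, apart from $D_5$. For $D_5$, Propositions 5.3 and 5.4 give degrees whose greatest common divisor divides $4=t(D_5)$, and so equals $4$.

Corollary 4.5 also gives the degrees in (4). Their ratio to $t(\mathfrak g)$ is $2^{k-1}$, where $k$ is the number of ones in the binary expansion of $\ell$. This is at most $(\ell+1)/2$.

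In the exceptional types we apply Proposition 4.1 as follows.

| $\mathfrak g$ | $\mathfrak l$ | $[W:W_{\mathfrak l}]$ | degrees obtained |
|---|---|---|---|
| $G_2$ | $A_1$ | 6 | 6 |
| $F_4$ | $B_3$ | 24 | 48 |
| $E_6$ | $A_5$ | 72 | 72 |
| $E_6$ | $D_5$ | 27 | a set with greatest common divisor 108 |
| $E_7$ | $A_6$ | 576 | 576 |
| $E_7$ | $D_5+A_1$ | 756 | a set with greatest common divisor 3024 |
| $E_8$ | $A_7$ | 17280 | 17280 |

Since $\gcd(72,108)=36$ and $\gcd(576,3024)=144$, this proves (2) and (3). In each construction the centre is the field of invariant rational functions on $\mathfrak g$ or on $\mathfrak l$, which is a rational function field. QED

**Remark 5.5.** By Corollary 2.4, $\iota(\mathfrak g)$ divides all the degrees just constructed. Together with Theorem 3.1, this shows that $\iota(\mathfrak g)=t(\mathfrak g)$ for every $\mathfrak g$.
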